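# Exact second-order asymptotics of the Gaussian MIMO multi-receiver wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekrem and Ulukus found the secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel. We prove a strong converse for this region, for every channel. We then determine the exact $\sqrt n$ term at non-degenerate boundary points, for any number of users and antennas. For one user, this closes the gap between the bounds of Yang, Schaefer and Poor for the Gaussian wiretap channel. With no eavesdropper, it gives the second-order region of the Gaussian MIMO broadcast channel under per-user error constraints.

## 1. Setting and results

### 1.1 Model

The input is $X\in\mathbb R^{t\times n}$. User $k\in\{1,\dots,m\}$ observes $Y_k=H_kX+N_k$, and the eavesdropper observes $Z=H_ZX+N_Z$. Each noise matrix has i.i.d. $\mathcal N(0,1)$ entries; other noise covariances are absorbed into the gains. Logarithms are natural.

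Every transmitted word must be *admissible*: $XX^\top/n\in\mathcal S$. Here either $\mathcal S=\{B\preceq S\}$ with $S\succ0$ (covariance constraint), or $\mathcal S=\{\operatorname{tr}B\le P\}$ (power constraint).

The messages $W_k\in\{1,\dots,M_k\}$ are independent and uniform, and the encoder may randomize. An $(\varepsilon,\delta)$-code satisfies
$$\Pr(\hat W_k\ne W_k)\le\varepsilon_k\quad(k=1,\dots,m),\qquad d_{TV}(P_{WZ},P_W\times P_Z)\le\delta .$$
Throughout, $\varepsilon_k>0$, $\delta>0$ and $\delta+\sum_k\varepsilon_k<1$. We also allow $\delta=0$ when $H_Z=0$.

For weights $\mu\ge0$, let $\mathsf M_n(\mu)$ be the supremum of $\sum_k\mu_k\log M_k$ over such codes. Delete users of weight zero, and order the rest so that $0<\mu_1\le\dots\le\mu_m$. Put $\nu_k=\mu_k-\mu_{k-1}$, with $\mu_0=0$.

Let $A_k=H_k^\top H_k$ and $A_Z=H_Z^\top H_Z$. Given $K_1,\dots,K_m\succeq0$, put $B_k=K_1+\dots+K_k$ and $B_0=0$. For $A\succeq 0$ define
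$$G_k(A)=\tfrac12\log\det(I+B_kA),\qquad \gamma_k(A)=B_k(I+AB_k)^{-1},$$
$$T_B(A)=A(I+BA)^{-1},\qquad D_k(A)=T_{B_k}(A)-T_{B_k}(A_Z).$$
The secret dirty-paper rates and their best weighted sum are
$$R_k=G_k(A_k)-G_{k-1}(A_k)-G_k(A_Z)+G_{k-1}(A_Z),\qquad C_\mu=\max_{K_k\succeq0,\ B_m\in\mathcal S}\ \sum_k\mu_kR_k .$$
From now on, $(K_k)$ is a fixed maximizer.

### 1.2 Best previous results

**Capacity.** Ekrem and Ulukus [1] proved that, for vanishing error and vanishing leakage rate, the secrecy capacity region is
$$\mathcal C=\{R\ge0:\ \mu\cdot R\le C_\mu\text{ for all }\mu\ge0\}.$$
See also [2]. The case without an eavesdropper is due to Weingarten, Steinberg and Shamai [3].

**One user.** Strong converses are known for degraded [4] and for discrete memoryless [5] wiretap channels. For the scalar Gaussian wiretap channel, Yang, Schaefer and Poor [6] showed that the coefficient of $-\sqrt n$ in $\mathsf M_n$ lies between
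$$\sqrt{V_c}\,Q^{-1}(\varepsilon+\delta)\qquad\text{and}\qquad \sigma_YQ^{-1}(\varepsilon)+\sigma_ZQ^{-1}(\delta).\tag{1}$$
Here $Q$ is the Gaussian tail function, $\sigma_Y^2$ and $\sigma_Z^2$ are the dispersions of the two channels, and $V_c$ is a conditional dispersion. They closed the corresponding gap only for semi-deterministic discrete channels.

**No eavesdropper.** For the scalar two-user broadcast channel, Fong and Tan [7] proved the strong converse. Tan [8] recently found the exact second-order region under a joint error criterion.

I know of no earlier exact second-order result for a Gaussian wiretap channel or for the MIMO broadcast channel, and no strong converse for the region of [1].

### 1.3 New results

**Theorem 1.** For every channel, either constraint, and every $\mu\ge0$,
$$\mathsf M_n(\mu)=nC_\mu+O(\sqrt n).$$
Consequently, the $(\varepsilon,\delta)$-capacity region equals $\mathcal C$.

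To state the $\sqrt n$ term, put $\Delta_k(A)=A\big(\gamma_k(A)-\gamma_{k-1}(A)\big)$ and define the $m\times m$ matrix
$$\mathsf V(A)_{kl}=\mathbf 1\{k=l\}\operatorname{tr}\Delta_k(A)-\tfrac12\operatorname{tr}\big(\Delta_k(A)\Delta_l(A)\big).$$
The eigenvalues of $\Delta_k(A)$ lie in $[0,1)$, and $\mathsf V(A)_{kk}>0$ exactly when $AK_k\neq0$.

Let $V_k=\mathsf V(A_k)_{kk}$. Let $\zeta\sim\mathcal N(0,\mathsf V(A_Z))$, and put
$$S_k=\zeta_k+\dots+\zeta_m,\qquad \psi(b)=\Pr(S_k>b_k\text{ for some }k).$$
For $a,b\in\mathbb R^m$, call
$$\big(Q(a_1/\sqrt{V_1}),\dots,Q(a_m/\sqrt{V_m}),\ \psi(b)\big)$$
a *Gaussian point* of *cost* $\sum_k(\mu_ka_k+\nu_kb_k)$. Let $\mathcal P(\rho)$ be the closed convex hull of all vectors that dominate, coordinatewise, a Gaussian point of cost at most $\rho$. Define
$$\rho^*=\inf\{\rho:\ (\varepsilon_1,\dots,\varepsilon_m,\delta)\in\mathcal P(\rho)\}.$$

**Theorem 2.** Suppose $0<\mu_1<\dots<\mu_m$ and all $R_k>0$. Assume either the power constraint, or the covariance constraint with $A_k\succ A_Z$ for at least one $k$. Then
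$$\mathsf M_n(\mu)\le nC_\mu-\rho^*\sqrt n+o(\sqrt n).\tag{2}$$
Equality holds in each of the following cases.

- **(W)** $H_ZK_m\ne0$, and $K_kD_k(A_k)K_{k+1}\ne0$ for all $k<m$.
- **(B)** $H_Z=0$, $\delta=0$, and the constraint is the power constraint.

In these cases the second-order region is a half-space. Codes with $\log M_k=nR_k-\rho_k\sqrt n+O(1)$ exist for all large $n$ if $\sum\mu_k\rho_k>\rho^*$, and do not exist for large $n$ if $\sum\mu_k\rho_k<\rho^*$.

Condition (W) excludes certain exact orthogonalities. Its second part is automatic when $\operatorname{rank}K_k+\operatorname{rank}K_{k+1}>t$ (see Section 2). In particular, (W) always holds when $t=1$ and $H_Z\ne0$.

**Corollary 3.** Let $m=1$ and $\mu=1$, under the power constraint. Suppose the secrecy capacity $C$ is positive and $H_ZK_1\ne0$. Put
$$\sigma_Y^2=\tfrac12\operatorname{tr}\big[I-(I+A_1K_1)^{-2}\big],\qquad \sigma_Z^2=\tfrac12\operatorname{tr}\big[I-(I+A_ZK_1)^{-2}\big].$$
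Then $\mathsf M_n=nC-\rho^*\sqrt n+o(\sqrt n)$, where
$$\rho^*=\inf_{0\le p<\delta}\left[\sigma_YQ^{-1}\!\Big(\frac{\varepsilon}{1-p}\Big)+\sigma_ZQ^{-1}\!\Big(\frac{\delta-p}{1-p}\Big)\right].$$
With $\varphi$ the standard normal density, $p=0$ is optimal if and only if
$$\sigma_Y\,\varepsilon\,\varphi(Q^{-1}(\delta))\le\sigma_Z(1-\delta)\,\varphi(Q^{-1}(\varepsilon)).$$

For $\varepsilon=\delta$, the achievability bound in (1) is therefore exact when $\varepsilon\le\sigma_Z/(\sigma_Y+\sigma_Z)$, and strictly suboptimal otherwise.

At tied weights and other points outside the hypotheses of Theorem 2, we prove only Theorem 1. As in [1], errors are counted per user, so we do not recover the joint-error statement of [8].

**Method.** We first prove the multi-letter inequality behind [1] with an exact remainder. The remainder forces the posterior covariances of every nearly optimal code to be close to their Gaussian values. The Gaussian Poincaré inequality then identifies the fluctuations of the information densities. That inequality was applied to information densities in [9, 7], and [8] uses entropy dissipation for a related purpose in the scalar broadcast channel.

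## 2. Channel enhancement

The map $T_B$ is a bijection from the positive semidefinite cone onto the convex set $\{T\succeq0:B^{1/2}TB^{1/2}\prec I\}$, with inverse $T\mapsto T(I-BT)^{-1}$. Its differential is the congruence
$$dT=(I+AB)^{-1}\,dA\,(I+BA)^{-1}.\tag{3}$$
Hence $T_B$ and its inverse preserve $\preceq$ and $\prec$. Direct multiplication gives $T_{B+K}=T_K\circ T_B$, and $T_K(A+\Omega)=T_K(A)+\Omega$ whenever $K\Omega=0$.

The next lemma is the enhancement of [3, 1], in a form that allows singular gains.

**Lemma 4.** There are matrices $\tilde A_k\succeq A_k$ and $\Lambda\succeq0$ with the following properties.

1. $\tilde A_1\succeq\dots\succeq\tilde A_m\succeq A_Z$.
2. $\mu_kD_k(\tilde A_k)=\mu_{k+1}D_k(\tilde A_{k+1})$ for $k<m$, and $\mu_mD_m(\tilde A_m)=\Lambda$.
3. $\operatorname{tr}\Lambda(B-B_m)\le0$ for all $B\in\mathcal S$.
4. Replacing $A_k$ by $\tilde A_k$ changes neither $R_k$ nor $\Delta_k(A_k)$. In particular $R_k\ge0$.
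5. Under the hypotheses of Theorem 2, $\tilde A_k\succ A_Z$ for every $k$.

*Proof.* The feasible set is convex with nonempty interior. The KKT conditions give $\Lambda\succeq0$ satisfying property 3, and $\Omega_k\succeq0$ with $K_k\Omega_k=0$, such that
$$\mu_kD_k(A_k)+\Omega_k=\mu_{k+1}D_k(A_{k+1})+\Omega_{k+1},\qquad \mu_mD_m(A_m)+\Omega_m=\Lambda .$$
Put $T_k^-=T_{B_{k-1}}(A_k)+\Omega_k/\mu_k$ and $T_k^+=T_{B_k}(A_k)+\Omega_k/\mu_k$. Then $T_k^+=T_{K_k}(T_k^-)$.

We have $T_m^+\succeq T_{B_m}(A_Z)$. If $T_k^+\succeq T_{B_k}(A_Z)$, then $T_k^-\succeq T_{B_{k-1}}(A_Z)$. The KKT equation and $\mu_{k-1}\le\mu_k$ then give $T_{k-1}^+\succeq T_k^-$. By downward induction, these inequalities hold for all $k$.

Set $\tilde A_1=T_1^-$. If $T_k^-=T_{B_{k-1}}(\tilde A_k)$, then $T_k^+=T_{B_k}(\tilde A_k)$. Since $0\preceq T_{k+1}^-\preceq T_k^+$, we may define $\tilde A_{k+1}$ by $T_{B_k}(\tilde A_{k+1})=T_{k+1}^-$. This gives $\tilde A_k\succeq A_k$ and properties 1 and 2.

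Property 4 follows from $K_k\Omega_k=0$ and the identities
$$G_k(A)-G_{k-1}(A)=\tfrac12\log\det\big(I+K_kT_{B_{k-1}}(A)\big),$$
$$\Delta_k(A)=T_{B_k}(A)K_k\big(I-T_{B_{k-1}}(A)B_{k-1}\big).$$

By property 2, the relation $\tilde A_k\succ A_Z$ holds for one $k$ if and only if it holds for all $k$, and if and only if $\Lambda\succ0$. This proves property 5 for the covariance constraint. Under the power constraint, $\Lambda$ is a multiple of $I$, and $\Lambda=0$ would force all $R_k=0$. ∎

Note that $K_kD_k(A_k)=K_kD_k(\tilde A_k)$, and that $D_k(\tilde A_k)\succ0$ under property 5. This proves the remark on ranks after Theorem 2.

## 3. An exact remainder and the strong converse

### 3.1 Information densities

An *admissible law* is any law of $\omega=(W_1,\dots,W_m,X)$ with finite-valued $W_k$ and admissible $X$. The messages need not be independent or uniform.

Norms and inner products are Frobenius unless marked otherwise, and $\|x\|_A^2=\langle x,Ax\rangle$. A $t\times t$ matrix acts on $\mathbb R^{t\times n}$ by left multiplication, and $\operatorname{Tr}$ denotes the trace on that space.

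For $A\succeq0$, let $Y_A=AX+N_A$, where $N_A$ is independent of $\omega$ and has i.i.d. $\mathcal N(0,A)$ columns. A receiver with gain $H$ is equivalent to $Y_{H^\top H}$, through the sufficient statistic $H^\top Y$. Along an increasing chain of matrices we couple the noises by independent increments. The last observation is then sufficient for the whole chain.

*Level* $k\in\{0,\dots,m\}$ refers to conditioning on $W_{>k}$. Define
$$j_k(A)=\log\frac{p(Y_A\mid X)}{p(Y_A\mid W_{>k})}=-\log\int e^{\langle N_A,\,x-X\rangle-\frac12\|x-X\|_A^2}\,P(dx\mid W_{>k}).$$
Let $e_k(A)=X-\mathbb E[X\mid Y_A,W_{>k}]$, and let $\Gamma_k(A)$ be the posterior covariance operator on $\mathbb R^{t\times n}$. For fixed $\omega$, differentiation in the noise gives
$$\nabla j_k=e_k,\qquad \nabla e_k=-\Gamma_k.\tag{4}$$
Admissibility gives $\|e_k\|^2=O(n)$. The Gaussian Poincaré inequality, $\operatorname{Var}f(N_A)\le\|A\|_{op}\,\mathbb E\|\nabla f\|^2$, therefore yields
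$$\operatorname{Var}(j_k(A)\mid\omega)=O(n)\quad\text{uniformly in }\omega\text{ and in the law.}\tag{5}$$

Along a smooth increasing path $A_s$, we use the standard filtering identities (compare [10, 11])
$$dj_k=\langle e_k,dN\rangle+\tfrac12\|e_k\|^2_{\dot A}\,ds,\qquad \frac d{ds}\mathbb E\Gamma_k=-\mathbb E[\Gamma_k\dot A\Gamma_k].\tag{6}$$
The first is Itô's formula applied to the integral above. The second holds because the posterior mean $\hat X$ is a martingale with $d\hat X=\Gamma_k(dY-\dot A\hat X\,ds)$.

The next lemma is a change-of-measure argument in the spirit of [5].

**Lemma 5.** Let $E$ be an event determined by $\omega$, of probability $p>0$. Let $j'_k$ be defined from the admissible law $P'=P(\cdot\mid E)$. Then
$$\mathbb E'|j_k(A)-j'_k(A)|\le2+\log(1/p).$$

*Proof.* The difference equals $\log[p'(Y_A|W_{>k})/p(Y_A|W_{>k})]$. Its $P'$-mean is a conditional divergence, which is at most $D(P'\|P)=\log(1/p)$. It is below $-x$ with $P'$-probability at most $e^{-x}$, so its negative part has mean at most 1. ∎

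### 3.2 The remainder

Put $\tilde A_0=\tilde A_1$. For each level $k$, define an increasing path $A_{k,s}$ by
$$T_{B_k}(A_{k,s})=(1-s)T_{B_k}(A_Z)+sT_{B_k}(\tilde A_k),\qquad 0\le s\le1.$$
We write $j_k(s)$, $G_k(s)$, $\gamma_k(s)$, and so on, for values along this path.

Let $\theta_0=1$, $\theta_m=0$, and $\theta_k=\mu_k/\mu_{k+1}$ otherwise. By Lemma 4, $A_{k,\theta_k}=\tilde A_{k+1}$ for $k<m$. For a family of functions $f=(f_k)_{k=0}^m$, define
$$\mathcal Lf=\sum_{k=1}^m\mu_k\big[f_k(1)-f_{k-1}(\theta_{k-1})\big]-\sum_{k=1}^m\nu_k\big[f_m(0)-f_{k-1}(0)\big].$$
Regrouping by level gives
$$\mathcal Lf=\mu_1[f_0(0)-f_0(1)]+\sum_{k=1}^{m-1}\mu_{k+1}\big[\theta_kf_k(1)+(1-\theta_k)f_k(0)-f_k(\theta_k)\big]+\mu_m[f_m(1)-f_m(0)].\tag{7}$$
By Lemma 4, $\mathcal LG=C_\mu$. Put
$$I_k=j_k(\tilde A_k)-j_{k-1}(\tilde A_k),\qquad J_k=j_m(A_Z)-j_{k-1}(A_Z),$$
$$F=\mathcal Lj=\sum_k(\mu_kI_k-\nu_kJ_k).$$

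**Proposition 6.** For every admissible law, the functions $d_k(s)=\mathbb Ej_k(s)-nG_k(s)$ are concave. Moreover $d_0$ is nondecreasing and $d_m$ is nonincreasing. Hence $\mathbb EF\le nC_\mu$.

Under the hypotheses of Theorem 2, there is $c>0$, independent of $n$ and of the law, such that
$$nC_\mu-\mathbb EF\ \ge\ c\sum_{k=0}^m\int_0^1w_k(s)\,\mathcal D_k(s)\,ds,\qquad \mathcal D_k(s)=\mathbb E\operatorname{Tr}\big(\Gamma_k(s)-\gamma_k(s)\big)^2.\tag{8}$$
Here $w_0(s)=s$, $w_m(s)=1-s$, and $w_k(s)=s(1-s)$ otherwise.

*Proof.* Fix a level and drop its index. The derivative $\dot T$ is constant, so (3) gives $\dot A=(I+AB)\dot T(I+BA)$ and $\ddot A=2\dot A\gamma\dot A$. Also $\dot\gamma=-\gamma\dot A\gamma$ and $\dot G=\frac12\operatorname{tr}\dot A\gamma$. By (6),
$$d'=\tfrac12\mathbb E\operatorname{Tr}\dot A(\Gamma-\gamma).$$
Differentiating again,
$$d''=\tfrac12\mathbb E\operatorname{Tr}\big[2\dot A\gamma\dot A(\Gamma-\gamma)-(\dot A\Gamma)^2+(\dot A\gamma)^2\big]=-\tfrac12\mathbb E\operatorname{Tr}\big[\dot A^{1/2}(\Gamma-\gamma)\dot A^{1/2}\big]^2.\tag{9}$$
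This proves concavity. At level 0 we have $\gamma=0$, so $d_0'\ge0$.

At level $m$, compare the posterior mean with the linear estimator $\gamma Y_A$, whose error is $(I+BA)^{-1}X-\gamma N_A$. Since $\gamma=(I+BA)^{-1}B(I+AB)^{-1}+\gamma A\gamma$ and $\dot T=\Lambda/\mu_m$, we obtain
$$d_m'\le\frac1{2\mu_m}\operatorname{tr}\Lambda\big(\mathbb EXX^\top-nB_m\big)\le0.$$
Thus each bracket in (7) is nonpositive for $f=d$, and $\mathbb EF-nC_\mu=\mathcal Ld\le0$.

The three kinds of bracket equal, respectively,
$$-d_0'(1)+\int_0^1 s\,d_0''\,ds,\qquad \int_0^1\min(s,\theta_k)\big(1-\max(s,\theta_k)\big)d_k''\,ds,\qquad d_m'(0)+\int_0^1(1-s)\,d_m''\,ds.$$
Under the hypotheses of Theorem 2, $0<\theta_k<1$ for $0<k<m$. Also $\dot A$ is uniformly positive definite, by property 5 of Lemma 4. So (9) gives (8). ∎

### 3.3 The upper bound in Theorem 1

For an $(\varepsilon,\delta)$-code, consider the events
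$$E_k=\{I_k<\log M_k-\log n\}\quad(k\le m),\qquad E_{m+1}=\{\max_kJ_k>\log n\}.$$
We claim that
$$\Pr(E_k)\le\varepsilon_k+1/n,\qquad \Pr(E_{m+1})\le\delta+m/n.\tag{10}$$
Decoder $k$ can be simulated from $Y_{\tilde A_k}$. On $E_k$, the true message has posterior probability below $1/n$ given $(Y_{\tilde A_k},W_{>k})$. So decoding is correct and $E_k$ occurs with probability at most $1/n$.

Next, $J_k$ is the information density between $W_{\ge k}$ and $Z$. Under $P_W\times P_Z$, the event $E_{m+1}$ has probability at most $m/n$ by Markov's inequality. This proves (10).

Outside $\bigcup_iE_i$ we have
$$F\ge\sum_k\mu_k\log M_k-O(\log n).\tag{11}$$
By (10), this happens with probability bounded away from zero.

Let $\bar F=\mathbb E[F\mid\omega]$. Apply Proposition 6 and Lemma 5 to the law conditioned on $E=\{\bar F>nC_\mu+\sqrt n\}$. This gives $\sqrt n=O(2+\log(1/\Pr E))$, so $\Pr E\to0$. By (5), $F\le nC_\mu+O_P(\sqrt n)$. Comparison with (11) proves the upper bound. ∎

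## 4. Fluctuations of nearly optimal codes

**Lemma 7.** Fix $A\succeq0$ and write $\gamma_k=\gamma_k(A)$. For $k$ in a set of consecutive levels, let $c_k\in\mathbb R^{t\times n}$ be deterministic matrices such that
$$c_kc_l^\top/n\to\gamma_l-\gamma_kA\gamma_l\qquad(l\le k).\tag{12}$$
Put
$$q_k=\langle c_k,N_A\rangle-\tfrac12\big(\langle N_A,\gamma_kN_A\rangle-n\operatorname{tr}\gamma_kA\big).\tag{13}$$
Then the variables $(q_k-q_{k-1})/\sqrt n$ converge jointly to a centered Gaussian vector with covariances $\mathsf V(A)_{kl}$.

*Proof.* By rotational invariance, we may assume that all $c_k$ are supported on the first $(m+1)t$ columns. The linear terms are Gaussian and depend only on these columns. These columns contribute $O_P(1)$ to the quadratic terms, and the ordinary central limit theorem applies to the remaining columns.

For $l\le k$, the limiting covariance of $q_k/\sqrt n$ and $q_l/\sqrt n$ is
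$$\operatorname{tr}A(\gamma_l-\gamma_kA\gamma_l)+\tfrac12\operatorname{tr}(A\gamma_kA\gamma_l)=\operatorname{tr}A\gamma_l-\tfrac12\operatorname{tr}(A\gamma_kA\gamma_l).$$
Taking differences in both indices gives $\mathsf V(A)$. ∎

The next proposition is the main step of the converse.

**Proposition 8.** Assume the hypotheses of Theorem 2. Consider admissible laws with $\mathbb EF\ge nC_\mu-O(\sqrt n)$. Then there are functions $\alpha_k,\beta_k$ of $\omega$, and random variables $\xi_k,\xi_k'$, such that
$$\sum_k(\mu_k\alpha_k-\nu_k\beta_k)\le nC_\mu+o_P(\sqrt n),$$
$$I_k\le\alpha_k+\sqrt n\,\xi_k+o_P(\sqrt n),\qquad J_k\ge\beta_k+\sqrt n\,\xi_k'-o_P(\sqrt n).$$
Given $\omega$, the law of $\xi_k$ tends to $\mathcal N(0,V_k)$, and the law of $(\xi'_k)_k$ tends to that of $(S_k)_k$. Both convergences hold in probability, in the Prokhorov metric.

*Proof.* Put
$$\tau=(\log n)^{-2},\qquad \eta=n^{-1/2}\log n.$$
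Then $\sqrt n/\eta=o(n)$ and $n\eta\tau=o(\sqrt n)$. Write $U\approx U'$ if $\mathbb E\|U-U'\|^2=o(n)$. Write $O_1(x)$ for a quantity whose expected norm is $O(x)$.

At level $k$, call $0$, $\theta_k$ and $1$ the *anchors*. To each anchor $u$ we attach two nearby points.

- The *shifted point* is $s(u)=u+\eta(\theta_k-u)$. Note that $s(\theta_k)=\theta_k$.
- The *regular point* $\sigma(u)$ lies in $[u+\tau,u+2\tau]$ if $u<1$, and in $[1-2\tau,1-\tau]$ if $u=1$. By (8), we can choose it so that $\mathcal D_k(\sigma(u))=O(\sqrt n/\tau^2)$.

In Steps 1–3 we fix $k$ and $u$, drop the index $k$, and write $s=s(u)$ and $\sigma=\sigma(u)$.

**Step 1: the regular point.** Let $c=\mathbb E[e(\sigma)\mid\omega]$. By (4), the Jacobian of $e(\sigma)+\gamma(\sigma)N_\sigma$ in the noise is $\gamma-\Gamma$. The Poincaré inequality, applied to each coordinate, gives
$$e(\sigma)=c-\gamma(\sigma)N_\sigma+r,\qquad \mathbb E\|r\|^2=O(\sqrt n/\tau^2).\tag{14}$$

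Let $U\in\mathbb R^{t\times n}$ be a function of $W_{>k}$ and of observations along an increasing chain ending at $A_\sigma$, with $\mathbb E\|U\|^2=O(n)$. Given these data, each entry of $e(\sigma)U^\top$ has second moment at most $\|\Gamma(\sigma)\|_{op}\|U\|^2$. Also
$$\mathbb E\|\Gamma(\sigma)\|_{op}\le O(1)+\mathcal D(\sigma)^{1/2}=O(n^{1/4}/\tau).$$
By Cauchy–Schwarz,
$$e(\sigma)U^\top=O_1(n^{2/3}).\tag{15}$$

Take $U=Y_\sigma-A_\sigma\hat X(\sigma)=A_\sigma e(\sigma)+N_\sigma$. By (14),
$$e(\sigma)N_\sigma^\top=-n\gamma(\sigma)A_\sigma+O_1(n^{3/4}/\tau).$$
Since $\sigma\ge\tau$, we have $\|A_\sigma^{-1}\|=O(1/\tau)$. It follows from (15) that
$$e(\sigma)e(\sigma)^\top=n\gamma(\sigma)+O_1(n\tau).\tag{16}$$

**Step 2: the shifted point.** Between $s$ and $\sigma$, the weight $w_k$ is at least a constant multiple of $\eta$. The martingale property of the posterior mean, together with (6) and (8), gives
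$$\mathbb E\|e(s)-e(\sigma)\|^2=\Big|\int_s^\sigma\mathbb E\operatorname{Tr}(\Gamma\dot A\Gamma)\Big|=O\Big(\Big|\int_s^\sigma(\mathcal D+n)\Big|\Big)=O(\sqrt n/\eta+n\tau)=o(n).$$
Combining this with (14),
$$e(\sigma)\approx e(s)\approx c-\gamma(s)N_s\approx c-\gamma(u)N_u.\tag{17}$$

Let $q(v)$ be expression (13) formed from $c$, $\gamma(v)$ and $N_v$. The variable $j(s)-\mathbb E[j(s)|\omega]-q(s)$ is conditionally centered, and its gradient is $e(s)-c+\gamma(s)N_s\approx0$. By the Poincaré inequality, it is $o_P(\sqrt n)$. Moreover $\mathbb E(q(s)-q(u))^2=O(n\eta)$. Hence
$$j(s)=\mathbb E[j(s)\mid\omega]+q(u)+o_P(\sqrt n).\tag{18}$$

**Step 3: back to the anchor.** We claim that
$$j(u)\le j(s)+n[G(u)-G(s)]+o_P(\sqrt n).\tag{19}$$
If $u=\theta_k$, then $s=u$ and equality holds. Two cases remain.

Suppose $u=0<s$. For $v\le s$, the difference $e(v)-e(\sigma)$ is a function of $W_{>k}$ and the observations up to $\sigma$. By (15) and (16), uniformly in $v$,
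$$\|e(v)\|^2_{\dot A_v}\ge\|e(\sigma)\|^2_{\dot A_v}+2\big\langle e(\sigma),\dot A_v(e(v)-e(\sigma))\big\rangle=2n\dot G(v)+O_1(n\tau).$$
Integrate the first identity of (6) over $[0,s]$. The martingale term has variance $O(n\eta)$, and the integrated error is $O_1(n\eta\tau)$. This proves (19) in this case.

Suppose $s<u=1$. Let $A^\circ,Y^\circ,N^\circ$ be the increments from $s$ to $1$. Then $j(1)-j(s)$ is the log-likelihood ratio of two laws of $Y^\circ$: its law given $X$, and its law given $W_{>k}$ and the observations up to $s$.

Replace the second law by the Gaussian law with mean $A^\circ\hat X(\sigma)$ and the covariance of $N^\circ$. By Markov's inequality, this lowers the log-likelihood ratio by more than $\log n$ with probability at most $1/n$. So, with probability at least $1-1/n$,
$$j(1)-j(s)\le\langle e(\sigma),N^\circ\rangle+\tfrac12\|e(\sigma)\|^2_{A^\circ}+\log n.$$
The first term has variance $O(n\eta)$. By (16), the second equals $n[G(1)-G(s)]+O_1(n\eta\tau)$. This proves (19).

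Now restore the level index and define
$$h_k(u)=\mathbb E[j_k(s(u))\mid\omega]+n[G_k(u)-G_k(s(u))].$$
By (18) and (19),
$$j_k(u)\le h_k(u)+q_k(u)+o_P(\sqrt n),\quad\text{with equality when }u=\theta_k.$$
The stated bounds on $I_k$ and $J_k$ follow on setting
$$\alpha_k=h_k(1)-h_{k-1}(\theta_{k-1}),\qquad \sqrt n\,\xi_k=q_k(1)-q_{k-1}(\theta_{k-1}),$$
$$\beta_k=h_m(0)-h_{k-1}(0),\qquad \sqrt n\,\xi'_k=q_m(0)-q_{k-1}(0).$$

**Step 4: the constraint on $\alpha$ and $\beta$.** We have $\sum_k(\mu_k\alpha_k-\nu_k\beta_k)=\mathcal Lh$. The map $u\mapsto s(u)$ is affine and increasing. So the functions $u\mapsto d_k(s(u))$ inherit the concavity and monotonicity in Proposition 6.

By (7), $\mathbb E\mathcal Lh\le nC_\mu$ for *every* admissible law. Apply this, with Lemma 5, to the law conditioned on $E=\{\mathcal Lh>nC_\mu+n^{1/4}\}$. We get $n^{1/4}=O(2+\log(1/\Pr E))$, so $\Pr E\to0$.

**Step 5: the limit laws.** By Lemma 7 and property 4 of Lemma 4, it suffices to prove (12) in probability in two settings:

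- at $A=\tilde A_k$, for the level–anchor pairs $(k,1)$ and $(k-1,\theta_{k-1})$;
- at $A=A_Z$, for all the pairs $(k,0)$.

Put $\tilde e_k=c_k-\gamma_k(A)N_A$. Since
$$\tilde e_k\tilde e_l^\top=c_kc_l^\top+n\gamma_kA\gamma_l+O_P(\sqrt n),$$
we must show $\tilde e_k\tilde e_l^\top/n\to\gamma_l$ for $l\le k$.

For $l=k$, this follows from (16) and (17). For $l=0$, it follows from the diagonal case and Cauchy–Schwarz, because $\gamma_0=0$.

Let $1\le l<k$. Let $s$ be the shifted point at level $k$, and $\sigma$ the regular point at level $l$. Then $A_{k,s}\preceq A_{l,\sigma}$ for large $n$. In the first setting, $\tilde A_k$ lies between these matrices. In the second, the inequality holds because $\eta=o(\tau)$ and $\dot A\succ0$.

Thus $A$, $A_{k,s}$ and $A_{l,\sigma}$ form a chain, along which we couple the noises. The difference $e_k(s)-e_l(\sigma)$ is a function of $W_{>l}$ and the observations on this chain. By (15) and (16) at level $l$, we get $e_k(s)e_l(\sigma)^\top/n\to\gamma_l(A)$. Now apply (17). ∎

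## 5. Proof of the converse (2)

First, $\mathcal P(\rho)$ contains every nonnegative vector whose coordinates sum to at least 1. Indeed, each unit vector is a limit of Gaussian points of cost $\rho$: send one parameter to $-\infty$ and the others to $+\infty$.

Also $\rho^*$ is finite. Taking all parameters large shows $\rho^*<\infty$. As $\rho\to-\infty$, every Gaussian point of cost at most $\rho$ has a coordinate near 1, so $\rho^*>-\infty$.

Suppose that, along a subsequence, $(\varepsilon,\delta)$-codes satisfy
$$\sum_k\mu_k\log M_k\ge nC_\mu-\rho\sqrt n.$$
Fix $\rho'>\rho$, and let $\pi(\omega)=\big(\Pr(E_i\mid\omega)\big)_{i=1}^{m+1}$. We show that
$$\operatorname{dist}\big(\pi(\omega),\mathcal P(\rho')\big)\to0\quad\text{in probability.}\tag{20}$$

Suppose not. Then for some $\kappa_0>0$, the event $E=\{\operatorname{dist}(\pi,\mathcal P(\rho'))>\kappa_0\}$ has probability bounded below along a further subsequence.

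On $E$ we have $\sum_i\pi_i\le1-\kappa_0$. So (11) holds with conditional probability at least $\kappa_0$. By (5) and Chebyshev's inequality, $\bar F\ge nC_\mu-O(\sqrt n)$ throughout $E$.

By Lemma 5, the law $P'=P(\cdot\mid E)$ satisfies the hypothesis of Proposition 8. By the same lemma, its information densities differ from the original ones by $O_{P'}(1)$. So the conclusions of Proposition 8 hold under $P'$ for the original $I_k$ and $J_k$.

For a small $\kappa>0$, put
$$a_k=\frac{\alpha_k-\log M_k}{\sqrt n}+\kappa,\qquad b_k=-\frac{\beta_k}{\sqrt n}+\kappa.$$
Proposition 8 gives
$$\pi_k\ge Q(a_k/\sqrt{V_k})-o_{P'}(1),\qquad \pi_{m+1}\ge\psi(b)-o_{P'}(1).$$
The cost of $(a,b)$ is at most $\rho+\kappa\sum_k(\mu_k+\nu_k)+o_{P'}(1)$. For small $\kappa$, this is below $\rho'$ with $P'$-probability tending to one. That contradicts the definition of $E$ and proves (20).

The set $\mathcal P(\rho')$ is closed, convex and upward closed. Taking expectations in (20) and using (10) gives $(\varepsilon,\delta)\in\mathcal P(\rho')$. Hence $\rho\ge\rho^*$, which proves (2). ∎

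## 6. Achievability

We combine Marton coding [12], Costa's auxiliaries [13] and a likelihood encoder [14]. The Gram matrix of the layers is held nearly fixed, as in the second-order analysis of dirty-paper coding in [15].

### 6.1 Soft covering

Let $U=(U_1,\dots,U_m)$ have density $f$ with respect to a product law $\prod_k\mathsf Q_k$, and let $Z$ be the output of a channel with input $U$. For nonempty $\mathcal J\subseteq\{1,\dots,m\}$, put
$$\iota_{\mathcal J}=\log\frac{dP_{U_{\mathcal J}Z}}{d(\prod_{k\in\mathcal J}\mathsf Q_k\times P_Z)}.$$
For each $k$, draw $M'_k$ independent words $u_k(\ell_k)\sim\mathsf Q_k$. Write $M'_{\mathcal J}=\prod_{k\in\mathcal J}M'_k$, and define
$$\hat P=\frac1{\prod_kM'_k}\sum_\ell f(u(\ell))\,P_{Z|U=u(\ell)},\qquad \mathcal B=\{\iota_{\mathcal J}>\log(M'_{\mathcal J}/n)\text{ for some }\mathcal J\}.$$
The following is a multi-codebook form of the standard soft-covering bound (compare [16]).

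**Lemma 9.** For every $p\in[0,1]$,
$$\mathbb E\big(\|\hat P-P_Z\|_1-p(1+\|\hat P\|_1)\big)^+\le2\,\mathbb E\big(\Pr(\mathcal B\mid U)-p\big)^++\sqrt{2^m/n}.$$

*Proof.* Split the density of $P_{UZ}$ with respect to $\prod_k\mathsf Q_k\times P_Z$ as $g_1+g_2$, where $g_2$ is its restriction to $\mathcal B$. Split $\hat P=\hat P_1+\hat P_2$ accordingly. Note that $\mathbb E\hat P=P_Z$.

Let $x=\mathbb E(\Pr(\mathcal B|U)-p)^+$. The mass of $\mathbb E\hat P_2$ is at most $p+x$. The mass of $\hat P_2$ is at most $p\|\hat P\|_1$ plus a nonnegative term of mean $x$.

Fix $z$. If $\ell$ and $\ell'$ agree exactly on $\mathcal J\ne\emptyset$, then
$$\mathbb E\big[g_1(u(\ell),z)\,g_1(u(\ell'),z)\big]=\mathbb E\big[(\mathbb E[g_1\mid u_{\mathcal J}])^2\big]\le M'_{\mathcal J}/n.$$
This uses $\mathbb E[g_1\mid u_{\mathcal J}]\le M'_{\mathcal J}/n$ and $\mathbb Eg_1\le1$. Such pairs form a fraction at most $1/M'_{\mathcal J}$ of all pairs, and pairs that agree nowhere are independent.

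So the density of $\hat P_1$ has variance at most $2^m/n$ at each $z$. Hence $\mathbb E\|\hat P_1-\mathbb E\hat P_1\|_1\le\sqrt{2^m/n}$, and the triangle inequality finishes the proof. ∎

### 6.2 The ensemble

Write $K_k=L_kL_k^\top$ with $L_k$ of full column rank, and put $L=[L_1\ \cdots\ L_m]$. Under a reference law $P^G$, let $\Xi$ have i.i.d. $\mathcal N(0,1)$ entries, with $n$ columns and row blocks $\Xi_k$. Put
$$X=L\Xi,\qquad X_{>k}=\sum_{i>k}L_i\Xi_i,\qquad U_k=\Xi_k+L_k^\top T_{B_k}(A_k)X_{>k}.$$
The map $\Xi\mapsto U$ is a block-triangular bijection. Let $\mathsf Q_k$ be the Gaussian law of $U_k$.

For a receiver $Y$ with gain $H$ and $A=H^\top H$,
$$\mathbb E^G[U_k\mid Y,U_{>k}]=L_k^\top H^\top(I+HB_kH^\top)^{-1}Y+L_k^\top\big(T_{B_k}(A_k)-T_{B_k}(A)\big)X_{>k}.\tag{21}$$
Mutual informations in this section are per letter, under $P^G$. Put $\lambda_k=I(U_k;Z,U_{>k})$. By (21), $U_k$ and $U_{>k}$ are independent given $Y_k$. Therefore
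$$I(U_k;Y_k)=I(U_k;U_{>k})+G_k(A_k)-G_{k-1}(A_k)=\lambda_k+R_k.$$

The per-letter Gaussian mean of $\iota_{\mathcal J}$ is
$$\sum_{k\in\mathcal J}I\big(U_k;Z,(U_i)_{i\in\mathcal J,\,i>k}\big)\le\sum_{k\in\mathcal J}\lambda_k.\tag{22}$$
Equality holds for the *tails* $\mathcal J=\{k,\dots,m\}$.

Under (W), inequality (22) is strict for every other set. Such a set contains some $k<m$ but not $k+1$. In (21) with $Y=Z$, the coefficient of $U_{k+1}$ is $L_k^\top D_k(A_k)L_{k+1}\neq0$. So omitting $U_{k+1}$ loses information about $U_k$.

Let $\iota^\circ_{\mathcal J}$ be $\iota_{\mathcal J}$ with $Z$ omitted. Its mean is smaller by $I(U_{\mathcal J};Z)$. Under (W), this is positive for tails, because $H_ZK_m\ne0$. So under (W) the mean of every $\iota^\circ_{\mathcal J}$ is strictly below $\sum_{k\in\mathcal J}\lambda_k$. In particular, all $\lambda_k>0$.

Now let $P$ be $P^G$ conditioned on
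$$\mathcal T=\{(n-v_n)I\preceq\Xi\Xi^\top\preceq nI\}.$$
For each fixed $\kappa>0$, the choice $v_n=\kappa\sqrt n$ gives $\mathcal T$ a positive limiting probability, by the central limit theorem. So we can choose $v_n=o(\sqrt n)$ with $P^G(\mathcal T)\ge1/n$. On $\mathcal T$, the input is admissible.

Every marginal likelihood ratio $dP/dP^G$ is at most $n$, and is at least $1/n$ with $P$-probability at least $1-1/n$. So information densities under $P$ differ from their Gaussian versions by $O_P(\log n)$.

The Gaussian versions are affine in the Gram matrix of $\Xi$ and the noise. Uniformly over $\Xi\in\mathcal T$, they lie within $O_P(\sqrt n)$ of their Gaussian means. Those that involve no noise lie within $o(\sqrt n)$.

More precisely, on $\mathcal T$,
$$\log\frac{p(Y_A\mid X)}{p^G(Y_A\mid U_{>k})}=nG_k(A)+q_k+o(\sqrt n),$$
where $q_k$ is (13) with $c_k=(I+B_kA)^{-1}(X-X_{>k})$. These matrices satisfy (12). Lemma 7, the chain rule and (21) now give the following limits for the Gaussian versions, conditionally on $\Xi$ and uniformly over $\mathcal T$:
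$$\frac{i^G(U_k;Y_k)-n(\lambda_k+R_k)}{\sqrt n}\Rightarrow\mathcal N(0,V_k),\qquad \Big(\frac{\iota^G_{\{k,\dots,m\}}-n\sum_{i\ge k}\lambda_i}{\sqrt n}\Big)_k\Rightarrow(S_k)_k.\tag{23}$$
Here $i^G$ is the Gaussian information density. These statements remain true if $L$ is replaced by $L^{(n)}\to L$, with $\lambda_k$ and $R_k$ evaluated at $L^{(n)}$.

### 6.3 Achieving one Gaussian point

Assume (W). Fix $a,b\in\mathbb R^m$ and put $b_{m+1}=0$. Choose integers with
$$\log M'_k=n\lambda_k+(b_k-b_{k+1})\sqrt n+O(1),$$
$$\log M_k=nR_k-(a_k+b_k-b_{k+1})\sqrt n+O(1).\tag{24}$$
Draw independent words $u_k(w_k,\ell_k)\sim\mathsf Q_k$ for $w_k\le M_k$ and $\ell_k\le M'_k$.

**Encoder.** Given $w$, choose $\ell$ with probability proportional to the weight $f(u(w,\ell))/\prod_kM'_k$, and send the corresponding $X$. If all weights vanish, send 0.

Apply Lemma 9 with trivial $Z$ and $p=0$. It shows that the sum of the weights tends to 1 in $L^1$. So we may compute with the unnormalized weights, at an expected cost $o(1)$. With those weights, averaged over codebooks, the selected tuple has law $P$. All other words are independent of it and have laws $\mathsf Q_k$.

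**Decoder.** User $k$ looks for a word with $i^G(u_k;Y_k)>\log(nM_kM'_k)$ and outputs its message index. By Markov's inequality, the expected probability that a wrong word passes is $o(1)$. By (23), the correct word fails with probability $Q(a_k/\sqrt{V_k})+o(1)$, uniformly over transmitted tuples.

**Secrecy.** Sets other than tails have slack of order $n$ in (22). By (23), therefore, $\Pr(\mathcal B\mid U)\le\psi(b)+o_P(1)$. Lemma 9 with $p=\psi(b)$ bounds the average over $w$ of $d_{TV}(P_{Z|W=w},P_Z)$ by $\psi(b)$ plus a nonnegative term of mean $o(1)$. Here $P_Z$ is the output law of the ensemble.

The output law of the code itself is within $o(1)$ of $P_Z$ in mean. This is Lemma 9 with sizes $M_kM'_k$ and $p=0$, since all $R_k>0$.

All excess terms above are nonnegative and have vanishing mean. So a single codebook achieves the Gaussian point $(a,b)$, up to $o(1)$, in all coordinates at once.

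In case (B) there is no secrecy condition. The same argument works with $b_k-b_{k+1}=\kappa$ for any small $\kappa>0$. The normalization step then follows from (22) and the $o_P(\sqrt n)$ fluctuations of $\iota^\circ_{\mathcal J}$.

### 6.4 Completion of Theorem 1

No non-degeneracy is needed here. Omit layers with $K_k=0$, and set $M_k=1$ whenever $R_k=0$. In (24), take every $a_k$ and every $b_k-b_{k+1}$ equal to one large constant.

By (22) and the $O_P(\sqrt n)$ bounds, the error probabilities and $\Pr(\mathcal B)$ are then as small as we wish. Lemma 9 with $p=0$ and the triangle inequality make the leakage small too. Hence $\mathsf M_n(\mu)\ge nC_\mu-O(\sqrt n)$.

The region achievable with vanishing $\varepsilon$ and $\delta$ is closed, downward closed, and convex by time sharing. Its support function is $C_\mu$, so it equals $\mathcal C$. By Section 3.3, the $(\varepsilon,\delta)$-capacity region is no larger. ∎

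### 6.5 Completion of Theorem 2

**Moving along the boundary.** We claim that for every $x$ with $\mu\cdot x=0$ there is a feasible $L^{(n)}=L+O(n^{-1/2})$ with
$$R(L^{(n)})=R+x/\sqrt n+O(1/n).\tag{25}$$
By optimality, the derivative of $R$ along any two-sided feasible curve is orthogonal to $\mu$.

In case (W), use the curves $L\exp(y\Sigma)$ with $\Sigma$ skew-symmetric. They preserve $B_m$. Suppose the only nonzero blocks of $\Sigma$ are $\Sigma_{k+1,k}=E$ and $\Sigma_{k,k+1}=-E^\top$. Then only $B_k$ changes, so only $R_k$ and $R_{k+1}$ change, and
$$\frac{dR_k}{dy}=\operatorname{tr}\big(L_k^\top D_k(A_k)L_{k+1}E\big).$$
This is nonzero for a suitable $E$. The resulting $m-1$ directions span $\mu^\perp$.

In case (B), replace $K_k$ by $(1+y_k)K_k$, where $\sum_k y_k\operatorname{tr}K_k=0$. The Jacobian $\partial R/\partial y$ is triangular, with positive diagonal entries $\frac12\operatorname{tr}(T_{B_k}(A_k)K_k)$. It therefore maps this hyperplane onto $\mu^\perp$. This proves (25).

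**A finite mixture.** Let $\rho=\sum_k\mu_k\rho_k>\rho'>\rho^*$. By Carathéodory's theorem, $(\varepsilon,\delta)$ dominates a finite convex combination of limits of Gaussian points of cost at most $\rho'$.

Since $\delta+\sum_k\varepsilon_k<1$, some limit of positive weight has all coordinates below 1. The parameters approaching it are bounded below, and hence bounded. As $\psi$ is lower semicontinuous, this limit dominates a Gaussian point of cost at most $\rho'$.

Increase all parameters of that point slightly. Every error coordinate strictly decreases. In case (W), so does $\psi$. To see this, note that $\max_k(S_k-b_k)$ is continuous on the connected support of $(S_k)$, and takes both nonpositive and arbitrarily large values there.

Approximate the remaining limits by Gaussian points. We obtain a finite mixture of Gaussian points, each of cost below $\rho$, that lies strictly below $(\varepsilon,\delta)$.

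In case (B), this applies to the error coordinates. There $\delta=0$ forces $b\ge0$ in each component, so we may replace $b$ by the small choice of Section 6.3.

**The code.** Increase $a_1$ in each component until its cost is exactly $\rho$. For each component, apply (25) with
$$x_k=a_k+b_k-b_{k+1}-\rho_k.$$
By (24), all components can then use the same message sizes, with $\log M_k=nR_k-\rho_k\sqrt n+O(1)$.

Generate the component codebooks independently. The encoder chooses a component privately, according to the mixture weights. Each decoder searches all components, using each component's own test.

The bound on wrong words holds for every received value, so their total contribution is still $o(1)$. The remaining error probabilities average over the components. The leakage is at most the average of the component leakages, by convexity of total variation. For large $n$, this is an $(\varepsilon,\delta)$-code. Together with (2), this proves Theorem 2. ∎

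## 7. Proof of Corollary 3

Condition (W) holds, with $V_1=\sigma_Y^2$ and $\psi(b)=Q(b/\sigma_Z)$. Properties 4 and 5 of Lemma 4 give $\sigma_Y>\sigma_Z>0$.

The Gaussian points of cost $\rho$ form the curve
$$(x,y)=\big(Q((\rho-b)/\sigma_Y),\ Q(b/\sigma_Z)\big),\qquad b\in\mathbb R,$$
which runs from $(0,1)$ to $(1,0)$. Its slope has absolute value
$$\frac{\sigma_Y\,\varphi(b/\sigma_Z)}{\sigma_Z\,\varphi((\rho-b)/\sigma_Y)}.$$
The logarithm of this expression is a strictly concave quadratic in $b$. So the curve is first concave and then convex. Its lower convex envelope is a tangent segment from $(0,1)$, followed by the rest of the curve.

Thus $(\varepsilon,\delta)\in\mathcal P(\rho)$ exactly when it dominates $p(0,1)+(1-p)(x,y)$ for some $p\in[0,1)$ and some point of the curve. Solving for $\rho$ gives the formula for $\rho^*$.

The choice $p=0$ is optimal exactly when $(\varepsilon,\delta)$ lies on the envelope of the curve passing through it. This happens exactly when the absolute slope there is at most the absolute chord slope $(1-\delta)/\varepsilon$. That is the stated criterion. ∎
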